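# A relativistic scalar field model of MOND with two degrees of freedom and a well-posed initial value problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generally covariant Lagrangian for modified Newtonian dynamics (MOND) is constructed in integrable Weyl geometry. Its scalar fields obey elliptic equations and do not propagate. For any smooth interpolation function, the nonlinear initial value problem with collisionless matter is locally well posed at nondegenerate data. Gravity has two degrees of freedom, and they travel on the light cone. As $c\to\infty$, solutions exist for a time independent of $c$ and converge, with error $O(c^{-2})$, to time-dependent quasilinear MOND smoothed over a length $\ell$. No symmetry is assumed, and lensing mass equals dynamical mass. For $\ell=1$ pc the anomalous tidal field in the Solar System is about a hundred times below the Cassini sensitivity.

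**Keywords:** MOND, Weyl geometry, scalar field, initial value problem, Newtonian limit, light deflection

## 1 Introduction

### 1.1 Basic idea

Scholz [1] proposed that the scalar field $\sigma$ of integrable Weyl geometry supplies the MOND part of the gravitational potential. His model uses a prescribed timelike vector field, and its transition to Einstein gravity is imposed on the solutions. The light deflection is computed for central symmetry, where the scalar contribution is twice the usual MOND value.

That computation meets an obstacle. The static weak field stress of [1] is $\Delta\sigma\,\delta_{ij}-2\partial_i\partial_j\sigma$, whose divergence is $-\partial_i\Delta\sigma$. For the profile $\sigma\propto\ln r$ used there, the divergence is nonzero. This contradicts the linearized Bianchi identity.

We keep the role of $\sigma$ and change the Lagrangian in three ways.

(i) The vector field becomes the normal of a foliation, and this foliation is varied in the action.

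(ii) The kinetic term is chosen so that no scalar variable has a time derivative.

(iii) The MOND term depends on the Weyl geometric acceleration of the foliation, smoothed over a length $\ell$.

The main results are well-posedness with two degrees of freedom (Theorem 1) and a rigorous time-dependent MOND limit (Theorem 2).

### 1.2 Earlier relativistic versions of MOND

A current survey is [2]. Aether-scalar-tensor theory [3] has luminal tensor waves and fits the microwave background, but has six degrees of freedom [4]. Nonlocal metric models with sufficient lensing are given in [5].

Closest to our model are the khronon theories [6, 7], which introduced the acceleration of a foliation as the MOND variable. They have an additional scalar mode and yield MOND for stationary systems. Flanagan [8] showed that non-stationary systems generally receive corrections of order unity. He also showed that his sufficient conditions for stability must fail in the transition regime. Further kinetic terms restore MOND in a formal expansion but retain the scalar mode [9]. Constant mean curvature slicing is mentioned as an option in [10].

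I know of no relativistic MOND theory for which nonlinear well-posedness, or convergence of solutions to MOND, has been proved. Nor do I know one shown to have just two degrees of freedom.

Several ingredients are borrowed:

- The kinetic term is that of the cuscuton and of Hořava gravity at the kinetic-conformal point [11–13].
- The target equations are Milgrom's QUMOND [14], studied mathematically in [15].
- Screening by an additional length was proposed in [16, 17].
- The proofs adapt York's variables [18], elliptic-hyperbolic formulations of Einstein gravity [19, 20], and Rendall's approach to the Newtonian limit [21].

### 1.3 Plan of the paper

Section 2 sets up the model and states Theorem 1. Section 3 treats the weak field limit and light deflection, and section 4 galaxies and the Solar System. Section 5 lists what remains open, and section 6 sums up. The two theorems are proved in the appendix.

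## 2 Fundamentals

### 2.1 Lagrangian

Write the scalar field of weight $-1$ as $\phi=\phi_0e^{\sigma}$ in the Riemann gauge, whose metric is $g_R$. (The sign of $\sigma$ is opposite to that in [1].) Matter couples to the Einstein gauge metric $g=e^{2\sigma}g_R$. Both $g$ and $d\sigma$ are independent of the scale gauge, so an action built from them is scale invariant.

Let $\tau$ be a scalar with timelike gradient. Its level sets, the *leaves*, have future unit normal $A$, induced metric $h$, derivative $D$ and mean curvature $K=\nabla_\mu A^\mu$. Their acceleration with respect to the Weyl connection is
$$b_\mu=A^\nu\nabla_\nu A_\mu-D_\mu\sigma .$$
With two auxiliary scalars $u,v$, and in units $c=4\pi G=1$, the action is
$$S=\frac14\int\Big[R-2\Lambda+\tfrac23(K-\tau)^2+2F\Big]\sqrt{-g}\,d^4x+S_m, \tag{1}$$
$$F=|D\sigma|^2+q\big(|b+Du|^2\big)+2\ell^2Dv\cdot(b+Du)+2uv. \tag{2}$$
All of $g,\tau,\sigma,u,v$ are varied, and $\ell>0$ is a constant. The function $q$ encodes the interpolation function $\nu$. With $c$ restored,
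$$q(0)=0,\qquad q'(z)=\nu\big(c^2\sqrt z/a_0\big)-1. \tag{3}$$

We assume only that $\nu(y)$ is a smooth function of $y^2\ge0$. The deep MOND law $\nu\sim y^{-1/2}$ can therefore be imposed down to any chosen $y_{\min}>0$, but not at $y=0$.

### 2.2 Dynamical equations

Let the leaves be tori $T^3$. Choose coordinates in which $\tau=\tau(x^0)$ is a given function with $\dot\tau\neq0$, where a dot means $\partial/\partial x^0$. The equation for $\tau$ follows from the others by diffeomorphism invariance, since $d\tau\ne0$. Write
$$g=-N^2(dx^0)^2+h_{ij}(dx^i+\beta^idx^0)(dx^j+\beta^jdx^0),$$
$$N=e^n,\qquad h=e^{2\zeta}\gamma,\qquad\det\gamma=1 .$$
Parametrize $\gamma=\exp\theta$, with $\theta=(\theta^I)\in\mathbb R^5$ a trace-free symmetric matrix. Replace $u$ by $w=u+n-\sigma$, so that $b+Du=Dw$. We abbreviate
$$Y=(n,\zeta,\sigma,v,w),\qquad\alpha=e^{n-3\zeta},\qquad\omega=e^{n+\zeta}.$$

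Let $k$ be the trace-free second fundamental form. The Hilbert term contains $|k|^2-\frac23K^2$, so $K^2$ cancels in (1). After integrating $-\frac43\tau K$ by parts, the gravitational Lagrangian is, up to the factor $\frac14$,
$$N\sqrt h\Big[|k|^2+R(h)+\tfrac23\tau^2-2\Lambda+2F\Big]+\tfrac43\dot\tau\sqrt h,\qquad |k|^2=\frac{|\dot\gamma-\mathcal L_\beta\gamma|^2_\gamma}{4N^2}. \tag{4}$$
Here $\mathcal L_\beta$ is the Lie derivative, with $\gamma$ a density of weight $-\frac23$. It has the form $\mathcal L_\beta\theta=\beta\cdot\partial\theta+\mathfrak m(\theta)\partial\beta$. *No time derivative of $Y$ occurs in (4).*

Matter is a collisionless gas with distribution function $f(x,p)$:
$$\dot f+\partial_pE\cdot\partial_xf-\partial_xE\cdot\partial_pf=0,\qquad E=N\sqrt{1+|p|_h^2}-\beta\cdot p. \tag{5}$$
Its energy density is $\rho=e^{-3\zeta}\int f\sqrt{1+|p|_h^2}\,d^3p$, and $\Pi$ denotes the trace of its spatial stress.

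Let $P^{ij}$ be the trace-free momentum of $\gamma$, and $\varpi_I=P^{ij}\partial_I\gamma_{ij}$ that of $\theta$. Then $|P|^2_\gamma=\mathcal G^{IJ}\varpi_I\varpi_J$, where $\mathcal G_{IJ}=\operatorname{tr}(\gamma^{-1}\partial_I\gamma\,\gamma^{-1}\partial_J\gamma)$ is positive definite. The Hamiltonian is $\mathcal H+\int\beta^kC_k$, with
$$\mathcal H=\int\Big\{\alpha|P|_\gamma^2-N\sqrt h\Big[R(h)+\tfrac23\tau^2-2\Lambda+2F-4\rho\Big]-\tfrac43\dot\tau\sqrt h\Big\}d^3x,$$
$$C_k=-2\partial_i(P^{ij}\gamma_{jk})+P^{ij}\partial_k\gamma_{ij}-4\int fp_k\,d^3p. \tag{6}$$

The field equations consist of (5), Hamilton's equations for $(\theta,\varpi)$, the momentum constraint $C=0$, and $\delta\mathcal H/\delta Y=0$. Put $\operatorname{div}_NX=N^{-1}D\cdot(NX)$ and $\Delta_N=\operatorname{div}_ND$. The equations for $Y$ are
$$R(h)+\tfrac23\tau^2-|k|^2-2\Lambda=4(\rho+v)-2F, \tag{7a}$$
$$N^{-1}\Delta_hN=|k|^2+\tfrac13\tau^2-\Lambda+N^{-1}\dot\tau+\rho+\Pi+v+q-q'|Dw|^2+2uv, \tag{7b}$$
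$$\Delta_N\sigma=v, \tag{7c}$$
$$(1-\ell^2\Delta_N)v=\operatorname{div}_N(q'Dw), \tag{7d}$$
$$(1-\ell^2\Delta_N)w=n-\sigma . \tag{7e}$$
Equation (7b) is the $\zeta$-equation after $R(h)$ has been eliminated by (7a). The field $v$ enters (7a) and (7b) like the density of pressureless matter.

In the unknowns $(\zeta,n,\sigma,v,w)$ the principal symbol of (7) is triangular. Its diagonal entries are nonzero multiples of $|\xi|_h^2$. Hence *(7) is elliptic for every $q$*, including across the transition between the Newton and MOND regimes.

### 2.3 The initial value problem

The equations are invariant under the shift $(\sigma,w)\to(\sigma+\kappa,w-\kappa)$ with $\kappa=\kappa(x^0)$. Call a solution of (7) on a leaf *regular* if this shift spans the kernel of the linearization of (7) in $Y$. By ellipticity the kernel is always finite dimensional, and regularity is an open condition. Theorem 2 shows that it holds for weak fields of arbitrary shape.

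**Theorem 1.** *Let $(\theta,\varpi,f,Y)$ be smooth regular data on $T^3$ that satisfy $C=0$ and (7), with $f$ compactly supported.*

*(a) The data have a smooth development for a positive time. It is unique up to spatial diffeomorphisms and the shift. In a fixed gauge it depends continuously on the data.*

*(b) Near these data, (7) determines $Y$, up to the shift, as a function of $(\theta,\varpi,f)$. The only constraint on $(\theta,\varpi,f)$ is $C=0$.*

*(c) In a suitable spatial gauge, $\theta$ obeys a wave equation with principal part $g^{\mu\nu}\partial_\mu\partial_\nu\theta$.*

The proof is in section 7.1. By (b), the gravitational phase space has $10-3-3=4$ dimensions per point, which makes two degrees of freedom. Their kinetic energy $\alpha|P|^2_\gamma$ is positive. By (c), they propagate on the light cone, also inside MOND regions.

## 3 Weak field limit: time-dependent MOND dynamics

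### 3.1 Convergence of solutions

We restore $c=1/\varepsilon$, keep $4\pi G=1$, and set
$$x^0=ct,\qquad\Lambda=\varepsilon^2\lambda,\qquad p=\varepsilon\hat p,\qquad f\,d^3p=\varepsilon^2\hat f\,d^3\hat p .$$
Let $\varrho=\int\hat f\,d^3\hat p$. Its spatial mean $\bar\varrho>0$ is conserved. Let $a(t)$, with $a(0)=1$ and $H=a'/a$, solve the Friedmann equations
$$3H^2=2\bar\varrho a^{-3}+\lambda,\qquad H'=-\bar\varrho a^{-3}, \tag{8}$$
and put $\tau=3\varepsilon H(t)$.

Let $\nabla$ and $\Delta$ refer to the proper length $a\,dx$, and define
$$\mathcal S=(1-\ell^2\Delta)^{-1},\qquad J(\xi)=\big(\nu(|\xi|/a_0)-1\big)\xi .$$
The limit system, with potentials of mean zero, is
$$\Delta\Phi_b=a^{-3}(\varrho-\bar\varrho),\qquad\Delta\Phi_\sigma=\mathcal S\,\nabla\cdot J(\nabla\mathcal S\Phi_b),\qquad\Phi=\Phi_b+\Phi_\sigma, \tag{9}$$
$$\partial_t\hat f+a^{-2}\hat p\cdot\partial_x\hat f-\partial_x\Phi\cdot\partial_{\hat p}\hat f=0 . \tag{10}$$
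For $\mathcal S=1$ this is QUMOND in comoving coordinates.

**Theorem 2.** *Fix an integer $s\ge7$. Let $\hat f_0\geq0$ be nonzero, smooth and compactly supported, with zero total momentum. There are $T>0$ and $c_0$ with the following property. For every $c\ge c_0$, the model has a smooth solution on $0\le t\le T$ with $\hat f(0)=\hat f_0$, regular on every leaf.*

*Let $(f_\infty,\Phi)$ solve (9), (10) with the same initial distribution. Then, uniformly in $t$,*
$$\hat f=f_\infty+O(c^{-2})\quad\text{in }H^{s-2},$$
$$n=\bar n+\frac{\Phi}{c^2}+O(c^{-4}),\qquad\zeta=\bar\zeta-\frac{\Phi}{c^2}+O(c^{-4}),\qquad\sigma=\frac{\Phi_\sigma}{c^2}+O(c^{-4})\quad\text{in }H^s .$$
*The spatial constants $\bar n$ and $\bar\zeta-\ln a$ are $O(c^{-2})$. Moreover $\theta=O(c^{-2})$, while $\partial\theta$ and $\beta$ are $O(c^{-3})$, all in $H^{s-1}$.*

The proof is in section 7.2. As envisaged in [1], $c^2\sigma$ is the MOND addition to the baryonic potential. The theorem assumes neither symmetry nor stationarity, and the corrections of order unity found in [8] do not arise.

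### 3.2 Light deflection

**Corollary.** *In the solutions of Theorem 2, the direction $e=p/|p|$ of a light ray changes with comoving path length $l$ according to*
$$\frac{de}{dl}=-\frac2{c^2}\,\partial_\perp\Phi+O(c^{-3}).$$

*Proof.* The Hamiltonian of a ray is $e^{n-\zeta}|p|_\gamma-\beta\cdot p$. Theorem 2 gives
$$\dot x=a^{-1}e+O(c^{-2}),\qquad\dot p=-a^{-1}|p|\big(2c^{-2}\partial_x\Phi+O(c^{-3})\big).$$
Project $\dot p$ orthogonally to $e$. ∎

This is Einstein's deflection law for the potential that moves the stars in (10). Lensing mass and dynamical mass therefore agree for discs, mergers and any other geometry.

## 4 Galaxies and stars

In this section we use the limit equations (9) on $\mathbb R^3$, with $a=1$ and $G$ restored.

### 4.1 Radial acceleration relation

We have $\nabla\Phi_\sigma=\mathbb P\mathcal SJ(\mathcal S\nabla\Phi_b)$, where $\mathbb P$ is the orthogonal projection onto gradients. In $L^2$, $\|\mathcal S\|\le1$ and $\|(\mathcal S-1)X\|\le\ell^2\|\Delta X\|$. Hence
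$$\|\nabla\Phi-\nabla\Phi_{\rm QUMOND}\|\le\ell^2\Big(\operatorname{Lip}(J)\,\|\Delta\nabla\Phi_b\|+\|\Delta J(\nabla\Phi_b)\|\Big).$$
The correction is thus of second order in $\ell$ divided by the scale on which the field varies.

In central symmetry, QUMOND gives the acceleration $\nu(a_N/a_0)\,a_N$, with $a_N$ the Newtonian value. One may choose the law of [1], including its cut-off, which then follows from a Lagrangian. One may also choose the empirical function [22]
$$\nu(y)=\big(1-e^{-\sqrt y}\big)^{-1}\qquad(y\ge y_{\min}). \tag{11}$$

### 4.2 The Solar System

In unsmoothed MOND, the Galactic field induces an anomalous quadrupole $Q_2$ around the Sun. Cassini tracking gave $Q_2=(3\pm3)\times10^{-27}\,{\rm s}^{-2}$ [23]. Combined with galaxy rotation curves, this conflicts with unsmoothed QUMOND at $8.7$ standard deviations [24].

**Proposition.** *Place any bounded system of total mass $M$ in a uniform Newtonian potential gradient $g_e$. Let $L$ be the Lipschitz constant of $J$ on the ball of radius $GM/2\ell^2$ about $g_e$. Then, at every point and for every unit vector $e$,*
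$$|\partial_e^2\Phi_\sigma|\le\frac53\,\frac{LGM}{\ell^3}. \tag{12}$$

*Proof.* Take $\ell=1$ and put
$$\chi(r)=\frac{1-e^{-r}}r=\int_0^1e^{-rz}dz .$$
The operator $\Delta^{-1}\mathcal S$ is convolution with $-\chi/4\pi$. Since $|\chi'|\le\frac12$, we have $|\nabla\mathcal S\Phi_b-g_e|\le GM/2$. So $j=J(\nabla\mathcal S\Phi_b)-J(g_e)$ satisfies $|j|\le LGM/2$. Apart from the uniform background field,
$$\partial_e^2\Phi_\sigma=-\frac1{4\pi}\,(\partial_e^2\partial_i\chi)*j_i .$$
Put $\chi_2=(\chi'/r)'>0$, and let $\vartheta$ be the angle between $e$ and the radial direction. The vector $\partial_e^2\nabla\chi$ has radial component $\chi'''\cos^2\vartheta+\chi_2\sin^2\vartheta$ and transverse component $\chi_2\sin2\vartheta$.

The spherical means of $\cos^2\vartheta$, $\sin^2\vartheta$ and $|\sin2\vartheta|$ are $\frac13$, $\frac23$ and $\frac23$. The integral formula for $\chi$ gives
$$\int_0^\infty r^2|\chi'''|\,dr=\int_0^\infty r^2\chi_2\,dr=2 .$$
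Therefore $\frac1{4\pi}\|\partial_e^2\nabla\chi\|_{L^1}\le\frac23+\frac83=\frac{10}3$. Multiplying by $LGM/2$ and restoring $\ell$ gives (12). ∎

For the function (11), with $z=\sqrt y$, the derivative of $J$ has the eigenvalues
$$\frac1{e^z-1}\qquad\text{and}\qquad\frac1{e^z-1}-\frac z{8\sinh^2(z/2)} .$$
Both have modulus below $1$ for $y\ge\frac12$. At the Sun $|g_e|$ is of order $a_0$ and well above $a_0/2$. For $\ell=1$ pc the radius of the ball is $6\times10^{-4}a_0$, so $L\le1$.

The quadrupole $Q_2$ is a difference of two second derivatives of $\Phi_\sigma$. Hence
$$|Q_2|\le\frac{10}3\frac{GM_\odot}{\ell^3}<1.6\times10^{-29}\,{\rm s}^{-2}.$$
The empirical galactic law (11) and the Cassini bound are thus compatible in this model.

For a binary of separation $d$, (12) bounds the relative deviation from Newton's force by $\frac53L(d/\ell)^3$. For $\ell=1$ pc, wide binaries with $d\le0.1$ pc are therefore Newtonian to $0.2\%$. The observations are disputed [25, 26], and a confirmed anomaly would exclude this value of $\ell$.

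## 5 Open problems

**Cosmology and clusters.** The homogeneous background is that of Einstein gravity. The model contains nothing that replaces dark matter in the microwave background, and in this respect [3, 7] achieve more. It also inherits the residual missing mass of MOND in clusters.

**Strong fields.** Both theorems are local in time and concern collisionless matter on $T^3$. Outside the weak field regime, regularity is a hypothesis. Post-Newtonian corrections, black holes and radiation from binaries have not been studied.

**Constants.** The numbers $T$ and $c_0$ depend on the data, on $\ell$ and on $\nu$, hence on $y_{\min}$. They have not been estimated numerically.

**Foundations.** The function $\nu$ and the length $\ell$ are inputs. As in cuscuton gravity, the elliptic fields respond instantaneously along the leaves.

## 6 Summary and discussion

The idea of [1], that a Weyl geometric scalar carries the MOND potential, can be realized by one action valid in all acceleration regimes. This action adds no propagating mode to Einstein gravity and has a well-posed initial value problem at regular data. Its weak field solutions converge to time-dependent MOND, with equal lensing and dynamical masses. Smoothing on a parsec scale removes the conflict with the Cassini quadrupole bound.

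## 7 Appendix

We write $\|\cdot\|_r$ for the $H^r$ norm. The standard product, composition and commutator estimates in Sobolev spaces are used throughout [27, chs. 13, 16].

### 7.1 Proof of Theorem 1

**Step 1: reduced system.** Put $V^k=-\partial_j\gamma^{jk}$. Since $\det\gamma=1$,
$$R(\gamma)=\partial_kV^k+Q,\qquad Q=\gamma^{ij}\Gamma^k_{il}\Gamma^l_{jk},$$
$$R_{ij}(\gamma)=-\tfrac12\gamma^{kl}\partial_k\partial_l\gamma_{ij}+\gamma_{k(i}\partial_{j)}V^k+(\text{terms quadratic in }\partial\gamma).$$
Introduce a field $Z$ by
$$\dot Z=\mathcal M\beta,\qquad Z(0)=V(0),$$
and set $W=V-Z$. Here $\mathcal M$ is a bounded Fourier multiplier, chosen below. The gauge condition will be $W=0$.

In this subsection $D$ refers to $\gamma$. We modify the equations by terms that vanish when $W=C=0$.

1. The scalar equations are taken from $\mathcal H+\int\omega\,\partial\cdot W$. This replaces $R(\gamma)$ by $\partial\cdot Z+Q$.
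2. The term $\omega D^iW^j\partial_I\gamma_{ij}$ is added to $\dot\varpi_I$.
3. The shift vector is defined by
$$\gamma^{jl}\partial_j\partial_l\beta^k+\tfrac13\gamma^{kl}\partial_l\partial_j\beta^j+(\mathcal L_\beta Z-\mathcal M\beta)^k=-2\partial_j(\alpha P^{jk})-\alpha\gamma^{kl}C_l, \tag{13}$$
where $\mathcal L_\beta Z=\beta\cdot\partial Z-Z\cdot\partial\beta+\frac23Z\,\partial\cdot\beta$.

By (6), the derivatives of $P$ cancel on the right of (13).

The curvature term $-\int\omega R(\gamma)$ of $\mathcal H$ contributes $-(\omega R^{ij}-D^iD^j\omega)\partial_I\gamma_{ij}$ to $\dot\varpi_I$. The evolution equations therefore become
$$\begin{aligned}\dot\theta-\beta\cdot\partial\theta&=2\alpha\mathcal G^{-1}\varpi+\mathfrak m(\theta)\partial\beta,\\ \dot\varpi-\beta\cdot\partial\varpi&=\tfrac12\omega\,\mathcal G\,\gamma^{kl}\partial_k\partial_l\theta+\mathfrak b .\end{aligned} \tag{14}$$
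The remainder $\mathfrak b$ is a smooth function of $\theta,\partial\theta,\varpi,Z,\partial Z,Y,\partial Y,\partial^2Y,\partial\beta$ and the matter stress.

**Step 2: elliptic equations.** Fix $s\ge7$. Let $X^r$ be the space of
$$U=(\theta,\varpi,f,Z)\in H^r\times H^{r-1}\times H^{r-1}\times H^r ,$$
with $f$ supported in a fixed momentum ball larger than the initial support.

The modified scalar equations contain no second derivative of $\theta$. They define a smooth map from $X^{s-1}\times H^s$ to $H^{s-2}$, with $x^0$ as a parameter. By the shift symmetry, its values are orthogonal to the constant vector $(0,0,1,0,-1)$.

At the data, the linearization in $Y$ is elliptic. It is a Hessian, hence formally self-adjoint, and by regularity its kernel is spanned by that vector. It is therefore an isomorphism from $\{\int\sigma\,d^3x=0\}$ onto the orthogonal complement of the vector. The implicit function theorem gives a smooth map $U\mapsto Y\in H^s$ near the data. Taking $Z=V$ proves the first assertion of (b).

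For (13), take $\mathcal M$ to be a large positive constant and pair the equation with $-\gamma_{km}\beta^m$. The principal terms give $\int(|\partial\beta|^2_\gamma+\frac13(\partial\cdot\beta)^2)$, and $\mathcal M$ absorbs the rest. So the operator is coercive, hence invertible, and $U\mapsto\beta\in H^s$ is smooth near the data. Any other $\mathcal M$ that makes this operator invertible serves equally well.

Both maps commute with translations of $T^3$. Consequently $\partial_iY=Y'(U)\,\partial_iU$, and likewise for $\beta$. Repeated differentiation gives
$$\|Y\|_{r+1}+\|\beta\|_{r+1}\le C\big(\|U\|_{X^{r-1}}\big)\big(1+\|U\|_{X^r}\big),\qquad r\ge s. \tag{15}$$
In particular, $\mathfrak m\partial\beta\in H^s$ and $\mathfrak b\in H^{s-1}$ are bounded when $U$ is bounded in $X^s$. They are Lipschitz functions of $U$ in the norms one order lower.

**Step 3: existence.** Given an iterate $U$, compute $Y$, $\beta$, the coefficients and the remainders from it. Then solve the linear equations (14), (5) and $\dot Z=\mathcal M\beta$.

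For (14) use the energy
$$\int\Big(|\theta|^2+\tfrac14\omega\,\mathcal G_{IJ}\gamma^{kl}\partial_k\theta^I\partial_l\theta^J+\alpha\,\mathcal G^{IJ}\varpi_I\varpi_J\Big),$$
summed over derivatives up to order $s-1$. The highest order terms cancel after one integration by parts. The commutators are controlled by (15). Time derivatives of the coefficients are bounded, because $\dot U$ is bounded in $X^{s-1}$.

Equation (5) is a transport equation with an $H^{s-1}$ vector field in six dimensions. Since $s-1>4$, it has an $H^{s-1}$ energy estimate. The momentum support grows at a bounded rate.

For a short time, the iterates thus stay bounded in $X^s$ and close to the data in $X^{s-1}$. The same estimates one order lower show that the iteration contracts in $X^{s-1}$. They also give uniqueness for the reduced system and Lipschitz dependence on the data in that norm.

By (15), each higher energy estimate is linear in its highest norm. The solution is therefore smooth on the same interval, and interpolation gives continuous dependence in $C^\infty$.

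**Step 4: the constraints propagate.** The first equation of (14) is equivalent to $\dot\gamma^{jk}=\mathcal L_\beta\gamma^{jk}-2\alpha P^{jk}$. Its divergence is
$$\dot V^k=(\mathcal L_\beta V)^k+\gamma^{jl}\partial_j\partial_l\beta^k+\tfrac13\gamma^{kl}\partial_l\partial_j\beta^j+2\partial_j(\alpha P^{jk}).$$
With (13) this gives
$$\dot W^k=(\mathcal L_\beta W)^k-\alpha\gamma^{kl}C_l. \tag{16}$$

The functional $C[\xi]=\int\xi^kC_k$ generates spatial diffeomorphisms of $(\theta,\varpi,f)$. The functional $\mathcal H$ is invariant when $Y$ is transformed as well. Hence
$$\{C[\xi],\mathcal H\}=\int\frac{\delta\mathcal H}{\delta Y}\cdot\mathcal L_\xi Y .$$
The modified scalar equations say that $\delta\mathcal H/\delta n=\delta\mathcal H/\delta\zeta=-\omega\,\partial\cdot W$, and that the other components vanish. Also $\mathcal L_\xi(n+\zeta)=\xi\cdot\partial(n+\zeta)+\frac13\partial\cdot\xi$. The term added to $\dot\varpi$ contributes $\int\omega D^iW^j(\mathcal L_\xi\gamma)_{ij}$. Altogether,
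$$\begin{aligned}\dot C_k={}&(\mathcal L_\beta C)_k+\tfrac13\partial_k(\omega\,\partial\cdot W)-(\partial\cdot W)\,\partial_k\omega\\&-D^i\Big[\omega\big(D_iW_k+D_kW_i-\tfrac23\gamma_{ik}D\cdot W\big)\Big].\end{aligned}$$
The gradients of $\partial\cdot W$ cancel. What remains is
$$\dot C_k=(\mathcal L_\beta C)_k-\omega D^iD_iW_k+(\text{terms linear in }W,\partial W). \tag{17}$$

By (16) and (17), the energy $\int(|W|^2+\omega|DW|^2+\alpha|C|^2)$ obeys a linear Gronwall inequality. It vanishes initially, so $W=C=0$, and the original equations hold.

No further constraint was used, which completes (b). Since $\alpha\omega\gamma^{kl}=N^2h^{kl}$, eliminating $\varpi$ from (14) gives (c).

**Step 5: uniqueness.** Take any smooth development, in comoving coordinates $y$ (zero shift vector). We seek a diffeomorphism $y(x^0,x)$, initially the identity, with
$$\dot y=\beta\cdot\partial y,\qquad\dot Z=\mathcal M\beta,$$
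where $\beta$ solves (13) for the pulled-back fields.

The map $(y,Z)\mapsto\beta$ sends $H^{r+1}\times H^r$ smoothly to $H^{r+1}$. So the iteration of Step 3 solves this transport system. The pulled-back solution has shift vector $\beta$ and satisfies $C=0$. Then (16) gives $W=0$.

After normalizing $\int\sigma\,d^3x=0$, the pulled-back solution solves the reduced system. Step 3 shows that it is unique. ∎

### 7.2 Proof of Theorem 2

**Step 1: data and gauge.** Take $\theta(0)=0$ and $P_{ij}=\partial_iX_j+\partial_jX_i-\frac23\delta_{ij}\partial\cdot X$. Then $C=0$ is an elliptic equation for $X$ with constant coefficients. It is solvable because the total momentum vanishes, and it gives $P=O(\varepsilon^3)$.

Let $\mathcal M$ be the spatial mean. The operator in (13) is then invertible for $\theta$ and $Z$ near zero. The field $Z$ stays spatially constant, and it equals $V$, which has mean zero. So $V=Z=0$ and $R(\gamma)=Q$.

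Let $\bar\theta$ be the mean of $\theta$, and $\hat p_{\max}$ the radius of the momentum support. Define
$$\mathcal N=\|\hat f\|_{s-1}+\hat p_{\max}+\varepsilon^{-2}|\bar\theta|+\varepsilon^{-3}\big(\|\partial\theta\|_{s-1}+\|\varpi\|_{s-1}\big).$$
We work inside a fixed compact time interval on which (8) is solved, and assume $\mathcal N\le B$. The $O$-symbols below may depend on $B$ but not on $\varepsilon\le\varepsilon_0(B)$.

**Step 2: scalar equations.** Write
$$n=\bar n+\varepsilon^2\hat n,\quad\zeta=\bar\zeta+\varepsilon^2\hat\zeta,\quad\sigma=\varepsilon^2\hat\sigma,\quad v=\varepsilon^2\hat v,\quad w=\bar n+\varepsilon^2\hat w,$$
with $\hat n,\hat\zeta,\hat\sigma$ of mean zero.

It suffices to impose (7c) up to an additive constant. Indeed, (7d) gives $\int N\sqrt h\,v=0$, which forces the constant to vanish.

Divide (7) by $\varepsilon^2$. By (3), $F=O(\varepsilon^4)$. The resulting equations depend smoothly on $t$, on $\hat f$, and on the parameters
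$$\varepsilon^2,\qquad\theta,\qquad\varepsilon^{-2}Q,\qquad\varepsilon^{-2}|P|^2,$$
all of which are $O(\varepsilon^2)$. When these parameters vanish, the equations read as follows, with $\nabla=e^{-\bar\zeta}\partial$:
$$\begin{aligned}-4\Delta\hat\zeta+6H^2-2\lambda&=4(e^{-3\bar\zeta}\varrho+\hat v),\\ \Delta\hat n&=3H^2-\lambda+3H'e^{-\bar n}+e^{-3\bar\zeta}\varrho+\hat v,\\ \Delta\hat\sigma&=\hat v,\\ (1-\ell^2\Delta)\hat v&=\nabla\cdot J(\nabla\hat w),\\ (1-\ell^2\Delta)\hat w&=\hat n-\hat\sigma .\end{aligned} \tag{18}$$
By (8), they are solved by
$$\bar n=0,\quad\bar\zeta=\ln a,\quad\hat n=-\hat\zeta=\Phi,\quad\hat\sigma=\Phi_\sigma,\quad\hat v=\Delta\Phi_\sigma,\quad\hat w=\mathcal S\Phi_b,$$
with the potentials (9) computed from $\varrho$.

The linearization of (18) can be inverted in the following order.

1. The mean of the fourth equation gives the mean of $\delta\hat v$.
2. The mean of the first gives $\delta\bar\zeta$, because $\bar\varrho>0$.
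3. The mean of the second gives $\delta\bar n$, because $H'\neq0$.
4. The second minus the third gives $\delta(\hat n-\hat\sigma)$.
5. The fifth, fourth, third and first then give $\delta\hat w$, $\delta\hat v$, $\delta\hat\sigma$ and $\delta\hat\zeta$.

In the last two items only $\Delta$ and $1-\ell^2\Delta$ are inverted. So the inverse is bounded from $H^{s-1}$ to $H^{s+1}$ in terms of $B$, and likewise one order lower.

By the implicit function theorem, the exact scaled solution differs from that of (18) by $O(\varepsilon^2)$ in $H^{s+1}$. Its linearization is still injective, so every leaf is regular. In particular,
$$\partial Y=O(\varepsilon^2),\qquad\partial\omega=\varepsilon^2\omega\,\partial(\hat n+\hat\zeta)=O(\varepsilon^4)\quad\text{in }H^s. \tag{19}$$

**Step 3: shift vector and time derivatives.** The right side of (13) consists of terms $P\,\partial\alpha$, terms $P\,\partial\gamma$, and the matter current, which is $O(\varepsilon^3)$. Hence $\|\beta\|_{s+1}=O(\varepsilon^3)$.

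In the variables $(t,x,\hat p)$, the Hamiltonian of (5) is
$$\varepsilon^{-2}(E-e^{\bar n})=\frac{|\hat p|^2}{2a^2}+\Phi+O(\varepsilon^2)\quad\text{in }H^s. \tag{20}$$
So $\|\hat f\|_{s-1}$ and $\hat p_{\max}$ grow at a rate $O(1)$ in $t$, and $\|\partial_t\hat f\|_{s-2}=O(1)$.

The remainder $\mathfrak b$ is a sum of four kinds of terms:

- terms quadratic in $(\partial\theta,\varpi,\partial\beta)$;
- terms quadratic in $\partial Y$;
- the tensor $D_iD_j\omega$;
- the matter stress.

By (19), $\|\mathfrak b\|_{s-1}=O(\varepsilon^4)$. Equations (14) then give
$$\|\partial_t\theta\|_{s-1}+\|\partial_t\varpi\|_{s-2}=O(\varepsilon^2).$$
Differentiating the scaled scalar equations in $t$ shows that the scaled unknowns have $t$-derivatives $O(1)$ in $H^s$. Thus $\partial_t\alpha$ and $\partial_t\omega$ are $O(1)$, and $\partial_t\partial\alpha=O(\varepsilon^2)$. Differentiating (13) now gives
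$$\|\partial_t\beta\|_s=O(\varepsilon^3). \tag{21}$$

**Step 4: wave energy.** Put $\eta=\dot\theta-\beta\cdot\partial\theta=2\alpha\mathcal G^{-1}\varpi+\mathfrak m\partial\beta$. By (14),
$$\dot\eta-\beta\cdot\partial\eta=\alpha\omega\gamma^{kl}\partial_k\partial_l\theta+\mathfrak r,$$
$$\mathfrak r=2\alpha\mathcal G^{-1}\mathfrak b+\big[(\partial_0-\beta\cdot\partial)(2\alpha\mathcal G^{-1})\big]\varpi+(\partial_0-\beta\cdot\partial)(\mathfrak m\partial\beta).$$
Since $\partial_0=\varepsilon\partial_t$, Step 3 gives $\|\mathfrak r\|_{s-1}=O(\varepsilon^4)$.

Define
$$\mathcal E=\sum_{|\kappa|\le s-1}\int\Big(|\partial^\kappa\eta|^2+\alpha\omega\gamma^{kl}\,\partial_k\partial^\kappa\theta\cdot\partial_l\partial^\kappa\theta\Big).$$
The derivatives of the coefficients with respect to $x^0$ and $x$ are $O(\varepsilon)$. Therefore
$$\dot{\mathcal E}\le O(\varepsilon)\,\mathcal E+O(\varepsilon^4)\sqrt{\mathcal E}.$$
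So $\varepsilon^{-3}\sqrt{\mathcal E}$ grows at a rate $O(1)$ in $t$. The same holds for $\varepsilon^{-3}\|\beta\|_s$ by (21), and for $\varepsilon^{-2}|\bar\theta|$ by Step 3.

**Step 5: conclusion.** For small $\varepsilon$ we have $\alpha=a^{-3}+O(\varepsilon^2)$ and $\omega=a+O(\varepsilon^2)$. Hence
$$\|\partial\theta\|_{s-1}+\|\varpi\|_{s-1}\le C_0\big(\sqrt{\mathcal E}+\|\beta\|_s\big),$$
with $C_0$ independent of $B$. It follows that $\mathcal N(t)\le C_1+C(B)\,t$, where $C_1$ is independent of $B$ and $\varepsilon$.

Choose $B=3C_1$ and $T\le C_1/C(B)$. The assumption $\mathcal N\le B$ then improves to $\mathcal N\le2C_1$. Both elliptic operators remain invertible, and the higher norms stay finite by (15). Theorem 1 therefore continues the solution up to $t=T$.

The map $\varrho\mapsto\Phi$ is smooth from $H^{s-2}$ to $H^s$. The same iteration thus solves (9), (10), after decreasing $T$ if necessary. Subtracting (10) from (5) and using (20) gives
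$$\frac d{dt}\|\hat f-f_\infty\|_{s-2}\le C\big(\|\hat f-f_\infty\|_{s-2}+\varepsilon^2\big).$$
Gronwall's inequality gives the estimate for $\hat f$. Steps 2 and 3 and the bound on $\mathcal N$ give the remaining ones. ∎
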